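\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}

\title{Optimal Static Prices for a Reusable Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of a reusable resource to customers who need different amounts of it. Customers arrive according to Poisson processes, and each admitted customer holds part of the capacity for a random time. This is the classical stochastic knapsack, or multi-rate loss system. The best known guarantee against its fluid relaxation is $1/4$, due to Aminian, Niazadeh and Nuti. It comes from a stationary online contention resolution scheme (S-OCRS), and their work places the optimal selectability of such schemes between $1/4$ and $3/10$.

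We prove that both constants equal $3/10$. Our mechanism posts a single tariff that never changes: a per-unit price with a reserve and a cap. For arbitrary sizes and duration distributions it earns $3/10$ of the fluid optimum, and no online policy can guarantee more. The same tariff yields an optimal $3/10$-selectable S-OCRS for knapsack constraints. It also raises the guarantee of static anonymous prices in the knapsack prophet inequality from $1/5$ to $3/10$.
\end{abstract}

\section{Introduction}

This paper asks how much value can be extracted from a shared pool of capacity when requests come in different sizes and cannot wait. Consider an operator who rents out the memory of a computing cluster. Three features make her problem difficult.
\begin{itemize}
\item \emph{Indivisible requests of varying size.} One job needs a sliver of the memory and another needs all of it. A job that receives less than it needs is useless.
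\item \emph{Reuse without preemption.} An admitted job keeps its memory until it finishes. A small, cheap job can therefore shut out large, valuable ones for a long time.
\item \emph{Private needs.} Customers know their own values and sizes, so the operator would like to publish a price list and let them choose.
\end{itemize}

The usual way to plan such a system is to solve a fluid relaxation, in which the capacity constraint holds only on average. When all requests have the same size, half of the fluid value can always be recovered \cite{LR10}. With arbitrary sizes the right fraction has been unknown.

Aminian, Niazadeh and Nuti \cite{ANN26} recently obtained $1/4$. They introduced stationary online contention resolution schemes, reduced the allocation of reusable resources to the design of these schemes, and gave a $1/4$-selectable scheme for knapsack constraints. They also showed that no stationary scheme is better than $3/10$-selectable. This left open the optimal selectability, as well as the best guarantee for general policies. We determine both.

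\subsection{Overview of our results and techniques}

Our mechanism charges a customer who holds $s$ units of capacity
\[
\pi(s)=V\cdot\min\Bigl\{1,\ \frac{\max\{s,s_0\}}{\theta}\Bigr\}
\]
per unit of time. The minimum billable size $s_0$ acts as a reserve price, and $V$ is a cap. Any customer who wants to pay, and whose request fits, is admitted. Our contributions are the following.

\begin{itemize}
\item In Section~\ref{sec:guar} we prove that some tariff of this form earns $3/10$ of the fluid optimum over every time horizon (Theorem~\ref{thm:main}). The tariff is computable in polynomial time and depends on the durations only through their means.

\item In Section~\ref{sec:hard} we prove that no online policy guarantees more than $3/10$ of the fluid optimum (Theorem~\ref{thm:hard}). In the worst case, nothing is gained by tracking the state of the system or by changing prices over time.

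\item In Section~\ref{sec:general} we show that every knapsack constraint has a $3/10$-selectable S-OCRS (Theorem~\ref{thm:socrs}), matching the upper bound of \cite{ANN26}. We also obtain a $3/10$ prophet inequality with static anonymous prices (Theorem~\ref{thm:prophet}). The best earlier guarantee that we know for such prices is $1/5$ \cite{DFKL20}.
\end{itemize}

All three positive results follow from one deterministic statement, Theorem~\ref{thm:price}. Call the \emph{score} of a state the rate at which current occupants pay, plus the rate at which surplus arrives from requests that still fit. We choose the tariff so that \emph{every} state has a high score. It is then unnecessary to know which states the system visits.

The natural first attempt is a per-unit price. It fails in only one way: many valuable requests need slightly less than half of the capacity, and a cheap state can block all of them. But two such requests fit together. We show that whenever the per-unit price fails, there is enough of this demand to support a higher price with a reserve. The reserve rules out the cheap blocking states, and its level comes from a one-dimensional maximization.

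\subsection{Paper Outline}

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:setting} gives the model and the mechanism, and Section~\ref{sec:bench} the benchmark. Sections~\ref{sec:guar} and~\ref{sec:hard} contain the guarantee and the matching impossibility result. Section~\ref{sec:general} treats contention resolution and prophet inequalities.

\section{Related Literature}\label{sec:lit}

Our problem belongs to two lines of research: the control of loss systems, and online selection under a knapsack constraint.

The stochastic knapsack was studied by Ross and Tsang \cite{RT89}, and is a basic example of a loss network \cite{Kel91}. Iyengar and Sigman \cite{IS04} give LP-based policies that perform well when requests are small relative to the capacity. For unit-size requests, Levi and Radovanovi\'c \cite{LR10} obtain half of the fluid optimum by admitting a fixed set of classes, and Elmachtoub and Shi \cite{ES23} compare static with dynamic prices. Banerjee, Fikioris and Tardos \cite{BFT23} share a reusable resource without money. They use a reserve price to make blocking expensive, together with the independence of a fresh demand from the availability of the resource. The same two ingredients appear in our accounting, where the difficulty comes from varying sizes.

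Online contention resolution schemes were introduced by Feldman, Svensson and Zenklusen \cite{FSZ21}, and Lee and Singla \cite{LS18} related them by duality to prophet inequalities. For knapsack constraints without reuse, Jiang, Ma and Zhang \cite{JMZ22} showed that the optimal guarantee against the LP is $1/(3+e^{-2})\approx0.319$. Their algorithm adapts to the current load. D\"utting, Feldman, Kesselheim and Lucier \cite{DFKL20} obtain $1/5$ with static prices, by taking the better of a per-unit price and a price for the whole knapsack. Like them and \cite{KW12,FGL15}, we split welfare into revenue and utility.

The closest work is \cite{ANN26}. Its $1/4$-selectable scheme mixes two maximum-entropy distributions, for heavy and for light items, and its upper bound of $3/10$ uses the hard instance of \cite{JMZ22}. The instance in our Section~\ref{sec:hard} is a version of that one with arrivals and departures. Our main new ingredient is the construction of the tariff in Section~\ref{sec:guar}.

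\section{Reusable Capacity and Static Prices -- Basic Setting}\label{sec:setting}

\subsection{Allocating a Reusable Knapsack}

We normalize the capacity to $2$, so that two requests of size greater than $1$ never fit together. There are finitely many customer types. Customers of type $i$ arrive according to a Poisson process of rate $\lambda_i>0$, independently across types.

Type $i$ has a finite menu $E_i$ of \emph{options}, and $E$ is the disjoint union of the menus. An option $e$ has a size $s_e\in(0,2]$, a reward $r_e\ge0$, and a duration distribution with mean $\tau_e\in(0,\infty)$. An arriving customer is either turned away or given one option from her menu. In the latter case the reward is collected, and she holds $s_e$ units for an independently drawn duration. In the classical model every menu has one option.

A \emph{state} is a finite multiset $S$ of sizes whose total $L(S)$ is at most $2$. A size $s$ \emph{fits} in $S$ if $s\le2-L(S)$. The system starts empty, and $S_t$ is its state at time $t$. An \emph{online policy} may use all parameters and the entire past, but not future arrivals.

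\subsection{The Posted-Price Mechanism}

\begin{definition}[Tariff]
A \emph{tariff} with cap $V\ge0$, minimum billable size $s_0\in[0,1]$ and saturation size $\theta\in[1,3/2]$ is the function
\[
\pi(s)=V\min\{1,\max\{s,s_0\}/\theta\}.
\]
We write $\pi(S)=\sum_{s\in S}\pi(s)$.
\end{definition}

The mechanism posts one tariff at time $0$. An arriving customer picks an option that fits and maximizes her expected utility $r_e-\tau_e\pi(s_e)$. She may also leave, with utility $0$. Ties are broken arbitrarily. A tariff is nondecreasing and subadditive, so a customer cannot lower her price by asking for extra capacity or by splitting her request.

\section{The Benchmark: Fluid Value and Scores}\label{sec:bench}

Let $y_e$ stand for the rate at which option $e$ is allocated. The \emph{fluid value} is
\begin{equation}\label{eq:LP}
\LP=\max_{y\ge0}\Bigl\{\sum_{e\in E}r_ey_e\ :\ \sum_{e\in E_i}y_e\le\lambda_i\ \ \forall i,\qquad\sum_{e\in E}s_e\tau_ey_e\le2\Bigr\}.
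\end{equation}
It bounds the long-run average reward of every policy, even one that knows all future arrivals. Indeed, the customers admitted by time $T$ use at most $2T$ units of capacity-time before $T$, and $o(T)$ in expectation afterwards. So any limit of the policy's expected allocation rates is feasible for \eqref{eq:LP}.

The next definition keeps only the information needed to set prices.

\begin{definition}[Demand profile and score]
A \emph{demand profile} is a finite set $E$ of demands. Each demand $e$ has a size $s_e\in(0,2]$, a weight $w_e\ge0$ and a mass $x_e\ge0$, and $\sum_ex_es_e\le2$. The \emph{value} of the profile is $W=\sum_ex_ew_e$. Under a tariff $\pi$, the \emph{score} of a state $S$ is
\[
\score(S)=\pi(S)+\sum_{e:\ s_e\le2-L(S)}x_e\bigl(w_e-\pi(s_e)\bigr)^+ .
\]
\end{definition}

An optimal solution $y$ of \eqref{eq:LP} gives the \emph{fluid profile} $x_e=\tau_ey_e$, $w_e=r_e/\tau_e$. Its value is $W=\LP$.

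\section{Pricing a Reusable Knapsack: Guarantees}\label{sec:guar}

We start with a lemma showing that the mechanism earns reward at least as fast as the score of its state.

\begin{lemma}\label{lem:account}
For any tariff and any $T>0$, the expected reward from customers admitted during $[0,T]$ is at least $\int_0^T\E[\score(S_t)]\,dt$, where scores refer to the fluid profile.
\end{lemma}

\begin{proof}
Write each collected reward $r_e$ as the utility $r_e-\tau_e\pi(s_e)$ plus the expected bill $\tau_e\pi(s_e)$. A duration is independent of the decision to admit. Hence the expected total of the second terms equals the expected total paid by these customers, which is at least $\int_0^T\E[\pi(S_t)]\,dt$.

Let $U_i(S)$ be the utility of a type-$i$ customer who arrives in state $S$. It is nonnegative and at least the utility of each option that fits. Since $\sum_{e\in E_i}y_e\le\lambda_i$,
\[
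\lambda_iU_i(S)\ \ge\sum_{\substack{e\in E_i\\ s_e\le2-L(S)}}y_e\bigl(r_e-\tau_e\pi(s_e)\bigr)^+
=\sum_{\substack{e\in E_i\\ s_e\le2-L(S)}}x_e\bigl(w_e-\pi(s_e)\bigr)^+ .
\]
The Poisson arrivals after time $t$ are independent of the history up to $t$. So the expected total utility is $\int_0^T\sum_i\lambda_i\E[U_i(S_t)]\,dt$. Adding the two bounds proves the lemma.
\end{proof}

Our main technical result says that all scores can be made large at once.

\begin{theorem}\label{thm:price}
For every demand profile of value $W$ there is a tariff with cap $V=\frac3{10}W$ under which every state has score at least $V$. It can be computed in polynomial time.
\end{theorem}

Applying it to the fluid profile and using Lemma~\ref{lem:account} gives our guarantee.

\begin{theorem}\label{thm:main}
For every instance there is a tariff, computable in polynomial time, whose expected reward during $[0,T]$ is at least $\frac3{10}\,T\cdot\LP$ for every $T>0$.
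\end{theorem}

\begin{remark}
Theorem~\ref{thm:price} covers all states, including those with sizes that do not occur in the profile. So Theorem~\ref{thm:main} survives the presence of additional customers who arrive and leave adversarially. We need only that they cannot foresee the Poisson arrivals, that they pay the tariff, and that their payments count as reward.
\end{remark}

To see the idea behind Theorem~\ref{thm:price}, scale the weights so that $V=1$ and $W=10/3$. The part of each weight above the cap produces surplus in the empty state under any tariff. If these parts add up to $1$, a flat price suffices. Otherwise the capped weights add up to more than $7/3$, and we try the price $2/3$ per unit. This leaves surplus at least $7/3-4/3=1$ in the empty state. In other states the occupants must pay for the surplus that they block.

This can fail. Suppose there is mass $2$ of demand with size $0.85$ and weight $1$. A state of load $1.2$ pays only $0.8$, but blocks surplus $2(1-\frac23\cdot0.85)>0.86$. In this example we should instead take $s_0=0.85$ and $\theta=1.15$. A nonempty state then either pays at least $1$ or leaves room for one of these demands. The proof shows that a repair of this kind always exists.

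\begin{proof}[Proof of Theorem~\ref{thm:price}]
The case $W=0$ is trivial, so scale the weights to have $W=10/3$ and $V=1$. Put
\[
\bw_e=\min\{w_e,1\},\qquad P=\sum_ex_e(w_e-1)^+ .
\]
If $P\ge1$, take $s_0=\theta=1$, so that $\pi\equiv1$. The empty state has score $P$, and every other state pays at least $1$. From now on let $g=1-P>0$. Then
\begin{equation}\label{eq:capped}
\sum_ex_e\bw_e=\tfrac{10}3-P=\tfrac73+g .
\end{equation}

\paragraph{A sufficient condition.}
Fix $s_0$ and $\theta$, and a set $K$ of demands that all have size at least $s_0$. Define
\[
N(G)=\sum_{e\in K:\ s_e\le G}x_e(\theta\bw_e-s_e)^+ .
\]
We claim that every state has score at least $1$ if
\begin{align}
N(2)&\ge\theta g, \label{eq:C1}\\
N(G)&\ge G-(2-\theta)\qquad\text{for all }G\in(2-\theta,\ 2-s_0]. \label{eq:C2}
\end{align}
Since $\pi\le1$, every demand satisfies $(w_e-\pi(s_e))^+=(w_e-1)^++(\bw_e-\pi(s_e))^+$. For $e\in K$ we have $\pi(s_e)\le s_e/\theta$, so the last term is at least $(\theta\bw_e-s_e)^+/\theta$. The empty state therefore has score at least $P+N(2)/\theta$, which is at least $1$ by \eqref{eq:C1}.

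For a nonempty state $S$, let $Y=\sum_{s\in S}\max\{s,s_0\}$ be its billed load. Then $Y\ge s_0$, $Y\ge L(S)$, and $\pi(S)\ge\min\{1,Y/\theta\}$. If $Y\ge\theta$ we are done. Otherwise $G=2-Y$ lies in the range of \eqref{eq:C2}, and every size up to $G$ fits in $S$. Hence $\score(S)\ge(Y+N(G))/\theta\ge1$. This proves the claim.

\paragraph{The per-unit price.}
First try $s_0=0$, $\theta=3/2$ and $K=E$. Let $n_e=x_e(\bw_e-\frac23s_e)^+$. By \eqref{eq:capped} and $\sum_ex_es_e\le2$, we have $\sum_en_e\ge1+g$, so \eqref{eq:C1} holds. If \eqref{eq:C2} also holds, we are done. Otherwise there is $G_0\in(\frac12,2]$ with $\sum_{e:s_e\le G_0}n_e<1-\frac23(2-G_0)$. Let
\[
H=\{e:\ s_e>G_0,\ \bw_e>\tfrac23s_e\}.
\]
Subtracting from $\sum_en_e\ge1+g$ gives
\begin{equation}\label{eq:fail}
\sum_{e\in H}x_e\bigl(\bw_e-\tfrac23s_e\bigr)>g+\tfrac23(2-G_0).
\end{equation}

We must have $G_0<1$. Suppose instead that $G_0\ge1$. Every demand in $H$ then has size above $1$, so $H$ has mass at most $2$. Also, $H$ is nonempty by \eqref{eq:fail}, and its members satisfy $0<\bw_e-\frac23s_e\le1-\frac23G_0$. The left side of \eqref{eq:fail} is thus at most $2-\frac43G_0\le\frac23(2-G_0)$, a contradiction.

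Write $G_0=1-\delta$ with $\delta\in(0,\frac12)$, and set
\[
z_e=\bw_e-s_e,\qquad Z=\sum_{e\in H}x_ez_e,\qquad \ell=\sum_{e\in H}x_es_e\le2 .
\]
The left side of \eqref{eq:fail} equals $Z+\ell/3$. Therefore
\begin{equation}\label{eq:Z}
Z>g+\tfrac23\delta+\tfrac13(2-\ell).
\end{equation}
Note that $z_e\le1-s_e<\delta$ for all $e\in H$. In particular, only demands of size below $1$ can have $z_e>0$.

\paragraph{A higher price.}
For $t\in[0,\delta]$ define
\[
A(t)=\sum_{e\in H:\ s_e\ge1-t}x_ez_e^+ .
\]
This is a nondecreasing, right-continuous step function with $A(0)=0$ and $A(\delta)\ge Z$. Let $a\in[0,\delta]$ maximize $A(t)-t/2$. Comparing with $t=\delta$ and using \eqref{eq:Z},
\begin{equation}\label{eq:A}
A(a)\ \ge\ A(\delta)-\tfrac12(\delta-a)\ >\ g+\tfrac16\delta+\tfrac12a .
\end{equation}
In particular $a>0$. We set $\theta=1+a$ and write
\[
\varphi_e=\theta\bw_e-s_e=a\bw_e+z_e .
\]

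Let $H_a=\{e\in H:s_e\ge1-a\}$. If $e\in H_a$ and $z_e>0$, then $z_e\le a$ and $\bw_e=s_e+z_e\ge1-a+z_e$. Hence
\[
a\bw_e\ge a(1-a)+az_e\ge(1-a)z_e+az_e=z_e,
\]
which gives $\varphi_e\ge2z_e$. So for any choice of $K\supseteq H_a$,
\begin{equation}\label{eq:N1}
N(1)\ge2A(a).
\end{equation}
For $G\in(1-a,1]$, counting only the sizes in $[1-a,G)$ and using the maximality of $a$ gives
\[
N(G)\ \ge\ 2\bigl(A(a)-A(1-G)\bigr)\ \ge\ a-(1-G)\ =\ G-(2-\theta).
\]
Thus \eqref{eq:C2} holds for all $G\le1$. It remains to choose $s_0$ and $K\supseteq H_a$ so that \eqref{eq:C1} holds and
\begin{equation}\label{eq:left}
N(1+d)\ge a+d\qquad\text{for all }d\in(0,\ 1-s_0].
\end{equation}

\paragraph{The reserve when $a\le\delta/3$.}
Take $s_0=1-a$ and $K=H_a$. By \eqref{eq:A} and \eqref{eq:N1},
\[
N(1)>2g+\tfrac13\delta+a\ge2g+2a .
\]
The function $N$ is nondecreasing, $\theta\le2$, and here $d\le a$. So both \eqref{eq:C1} and \eqref{eq:left} hold.

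\paragraph{The reserve when $a>\delta/3$.}
Take $s_0=1-\delta$ and $K=H$. Let $\Phi=\sum_{e\in H}x_e\varphi_e$. Since $\sum_{e\in H}x_e\bw_e=\ell+Z$, we have $\Phi=a\ell+\theta Z$. Also $a<\frac12$ gives $\theta/3\ge a$. By \eqref{eq:Z},
\begin{equation}\label{eq:Phi}
\Phi\ >\ a\ell+\theta g+\tfrac23\delta+a(2-\ell)\ =\ 2a+\tfrac23\delta+\theta g .
\end{equation}
As $N(2)\ge\Phi$, this proves \eqref{eq:C1}.

Now let $0<d\le\delta$. A demand of size above $1+d$ has $\varphi_e\le\theta-s_e<a-d$. If $d\ge a$, these demands make a nonpositive contribution to $\Phi$. Hence
\[
N(1+d)\ \ge\ \Phi\ >\ 2a+\tfrac23\delta\ >\ a+\delta\ \ge\ a+d ,
\]
where the third inequality uses $a>\delta/3$.

If $d<a$, we bound the mass of these demands. The members of $H$ with $z_e>0$ have $z_e<\delta$, so their total mass is at least $A(\delta)/\delta>\frac23$. Their sizes lie in $(\frac12,1)$, so they contribute more than $\frac13$ to $\sum_ex_es_e$. The demands of size above $1$ therefore contribute at most $\frac53$ to this sum, and so have mass at most $\frac53$. Using \eqref{eq:Phi} and $\delta\ge a$,
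\[
N(1+d)\ \ge\ \Phi-\tfrac53(a-d)\ >\ \tfrac83a-\tfrac53(a-d)\ \ge\ a+d .
\]
This proves \eqref{eq:left}, so the tariff has the required property in every case.

Finally, finding $G_0$ and $a$ only requires examining step functions with at most $|E|$ breakpoints. This takes polynomial time.
\end{proof}

\section{Impossibility Result for Online Policies}\label{sec:hard}

We now show that Theorem~\ref{thm:main} cannot be improved by any online policy, whether or not it uses prices.

\begin{theorem}\label{thm:hard}
For every $\gamma>3/10$ there is an instance in which every online policy has long-run average reward less than $\gamma\cdot\LP$. The instance has three types, each with one option of deterministic duration.
\end{theorem}

The instance has rare customers who need the whole knapsack, frequent ones who need just over half of it, and tiny ones who stay much longer than the frequent ones. The fluid solution serves all three types. A real policy earns from the first type only while the system is empty. While it serves the third type, it has a customer of the second type present at most two thirds of the time. Either way it earns about $1$ per unit of time, against a fluid value of about $10/3$.

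\begin{proof}
Fix $\eps\in(0,\frac12)$ and let $m=(2-3\eps)/(1+\eps)<2$. The types are as follows.
\[
\begin{array}{l|cccc}
 & \text{size} & \text{duration} & \text{arrival rate} & \text{reward}\\ \hline
\text{full} & 2 & 1 & \eps & 1/\eps\\
\text{large} & 1+\eps & \eps^2 & m/\eps^2 & \eps^2\\
\text{small} & \eps^2 & 1 & 1/\eps & \eps/3
\end{array}
\]
Admitting everyone uses $2\eps+(2-3\eps)+\eps=2$ units on average. So $\LP=1+m+\frac13$, which tends to $\frac{10}3$ as $\eps\to0$.

Fix an online policy and a horizon $T$. Let $p_0$, $p_L$ and $p_S$ be the expected fractions of $[0,T]$ in which, respectively, the system is empty, a large customer is present, and a small customer is present. Let $q$ be the expected fraction in which a small customer is present and no large one is. Then $p_0+p_L+q\le1$.

A full customer can be admitted only to an empty system. Since arrivals are Poisson, full customers yield expected reward at most $p_0T$. A large customer's reward equals her duration, and at most one is present at a time. So large customers yield at most $p_LT+\eps^2$.

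Let $M_t$ be the number of small customers who arrive in $(t-1,t]$. It is Poisson with mean at most $1/\eps$, so $\E[(M_t-1/\eps)^+]\le\eps^{-1/2}$. The number of small customers present at time $t$ is at most
\[
\eps^{-1}\mathbf 1[\text{a small customer is present at }t]+(M_t-1/\eps)^+ .
\]
The number admitted by time $T$ is at most the integral of this quantity over $[0,T]$, plus $M_T$. Hence small customers yield at most $\frac13(p_S+\sqrt\eps)T+\frac13$.

It remains to bound $p_S$. Suppose the stay of a large customer overlaps that of a small one during $[0,T]$. There are two possibilities.
\begin{itemize}
\item She was admitted while a small customer, and no large one, was present. The expected number of such admissions is at most $(m/\eps^2)qT$.
\item A small customer arrived during her stay. The expected number of such stays is at most $T/\eps$, because stays of large customers are disjoint.
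\end{itemize}
Each stay has length $\eps^2$, so $p_S-q\le mq+\eps$. Thus $p_S\le3q+\eps$.

Adding the three bounds, the expected reward is at most
\[
\Bigl(p_0+p_L+q+\tfrac13(\eps+\sqrt\eps)\Bigr)T+1\ \le\ (1+\sqrt\eps)\,T+1 .
\]
Taking $\eps$ small enough proves the theorem.
\end{proof}

The tightness here is with respect to the fluid value. We do not determine the best ratio against the smaller benchmark given by a policy that knows all future arrivals.

\section{Generalized Knapsack Allocation}\label{sec:general}

Theorem~\ref{thm:price} makes no reference to time. In this section we apply it to two settings without departures.

\subsection{Stationary Online Contention Resolution}

Let $E$ be a finite set of elements with sizes $s_e\in(0,2]$. Call a subset \emph{feasible} if its total size is at most $2$. Let $x\in[0,1]^E$ satisfy $\sum_ex_es_e\le2$. Each element is active independently with probability $x_e$, and this is revealed when the element arrives. An online contention resolution scheme irrevocably selects a feasible set of active elements. It is \emph{$\gamma$-selectable} if each $e$ is selected with probability at least $\gamma x_e$. It is \emph{stationary} if the law of the selected set does not depend on the arrival order.

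We use the following characterization from \cite{ANN26}. A distribution $\mu$ on feasible sets is the output law of a stationary scheme if and only if each element $e$, conditioned on the selection status of all the others, is selected with probability at most $x_e$. Equivalently,
\begin{equation}\label{eq:impl}
(1-x_e)\,\mu(R\cup\{e\})\le x_e\,\mu(R)\qquad\text{for all }e\in E,\ R\subseteq E\setminus\{e\}.
\end{equation}

\begin{theorem}\label{thm:socrs}
Every knapsack constraint has a $3/10$-selectable stationary online contention resolution scheme.
\end{theorem}

By the upper bound of \cite{ANN26}, this constant is optimal.

\begin{proof}
Assume first that $x_e<1$ for all $e$. Fix weights $w\ge0$, and let $\pi$ be the tariff given by Theorem~\ref{thm:price} for the profile $(s,w,x)$. Let $K=\{e:w_e>\pi(s_e)\}$. Include each $e\in K$ independently with probability $x_e$, and condition on the resulting set being feasible. Call the conditional law $\mu_w$.

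This law satisfies \eqref{eq:impl}. The two sides are equal if $R\cup\{e\}$ is a feasible subset of $K$, and otherwise the left side is zero. For $S\sim\mu_w$ and $e\in K$,
\[
\Prob[e\in S]=x_e\,\Prob[S\cup\{e\}\text{ is feasible}]\ \ge\ x_e\,\Prob[s_e\le2-L(S)] .
\]
Identifying $S$ with its multiset of sizes, we get
\[
\sum_ew_e\Prob[e\in S]=\E[\pi(S)]+\sum_{e\in K}\bigl(w_e-\pi(s_e)\bigr)\Prob[e\in S]\ \ge\ \E[\score(S)]\ \ge\ \tfrac3{10}\sum_ew_ex_e .
\]

The marginal vectors of the distributions satisfying \eqref{eq:impl} form a polytope $C$. Suppose that $C$ contains no point that dominates $\frac3{10}x$ coordinatewise. Then some $w\ge0$ strictly separates $\frac3{10}x$ from the closed convex set $C-\mathbb R_+^E$, contradicting the last display. So the required distribution exists.

For general $x$, apply this argument to $(1-\eta)x$ and take a convergent subsequence of the distributions as $\eta\to0$.
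\end{proof}

This proof establishes existence only. We make no claim about the running time of the scheme.

\subsection{Prophet Inequalities with Static Prices}

Now suppose that $n$ buyers each arrive once and keep what they buy. Buyer $i$ has a valuation $v_i$ that assigns an arbitrary nonnegative value to each amount in a finite subset of $(0,2]$. The valuations are independent, with known distributions of finite support. An adversary chooses the next buyer after seeing the past. The knapsack prophet inequality is the special case of single-minded buyers.

The \emph{ex-ante value} is the maximum of $\sum_{i,v,s}v(s)\,x_{i,v,s}$ over $x\ge0$, subject to
\[
\sum_sx_{i,v,s}\le\Prob[v_i=v]\quad\forall i,v,\qquad\qquad\sum_{i,v,s}s\,x_{i,v,s}\le2 .
\]
It is at least the expected optimal welfare, because the probabilities with which the optimal allocation gives amount $s$ to buyer $i$ with valuation $v$ are feasible.

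\begin{theorem}\label{thm:prophet}
There is a tariff, computable in polynomial time, whose expected welfare when posted to all buyers is at least $3/10$ of the ex-ante value.
\end{theorem}

\begin{proof}
An optimal $x$ defines a demand profile with demands $e=(i,v,s)$, sizes $s$ and weights $v(s)$. Post the tariff of Theorem~\ref{thm:price}, and let $S$ be the final state. The revenue is $\pi(S)$.

The state that buyer $i$ finds on arrival is independent of $v_i$. Any amount that fits in $S$ also fits in that state. Since she picks her best available amount, her expected utility is at least
\[
\sum_{v,s}x_{i,v,s}\bigl(v(s)-\pi(s)\bigr)^+\,\Prob[s\le2-L(S)] .
\]
Summing over the buyers and adding the revenue shows that the expected welfare is at least $\E[\score(S)]$. By Theorem~\ref{thm:price}, this is at least $3/10$ of the ex-ante value.
\end{proof}

No online algorithm can guarantee more than $1/(3+e^{-2})\approx0.319$ of the ex-ante value \cite{JMZ22}. So a fixed price list with three parameters comes within $0.02$ of the best possible guarantee against this benchmark.

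\end{document}
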